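# Conjugate phase retrieval with $4M-7$ real vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Lai proved that $4M-6$ generic real vectors do conjugate phase retrieval on $\mathbb C^M$, and asked whether fewer vectors can. We show that $4M-7$ suitably chosen real vectors suffice whenever $M$ is even and $M-2$ is not a power of two, and that $4M-6$ are necessary in every other even dimension $M\ge 6$. We also show that the generic number is exactly $4M-6$ for all $M\geq 4$, and that the minimal number is $4M-O(\log M)$. For ordinary phase retrieval, the construction gives injective frames of $4M-5$ vectors in $\mathbb C^M$ whenever $M\ne 2^k+1$. This decides the $4M-4$ conjecture in every dimension.

## 1. Introduction

A family $\varphi_1,\dots,\varphi_N\in\mathbb R^M$ is *conjugate phase retrievable* (CPR) if, for $x,y\in\mathbb C^M$, the equalities $|\langle x,\varphi_j\rangle|=|\langle y,\varphi_j\rangle|$ for all $j$ imply $x=e^{i\theta}y$ or $x=e^{i\theta}\bar y$. We use the following notation.

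- $N_*(M)$ is the least size of a CPR family.
- $N^*(M)$ is the least $N$ for which a generic family of $N$ real vectors is CPR.
- $m(M)$ is the least number of complex vectors doing ordinary phase retrieval on $\mathbb C^M$.
- $\alpha(n)$ is the number of ones in the binary expansion of $n$.

We count $1$ as a power of two.

### Previous results

Evans and Lai [EL] proved that $N_*(2)=N^*(2)=3$ and $N_*(3)=N^*(3)=6$. Their main theorem is
$$N_*(M)\le N^*(M)\le 4M-6\qquad(M\ge4).$$
Their complement property gives $N_*(M)\ge 2M-1$. They asked for the values of both numbers and whether $N_*(M)<N^*(M)$ can occur, and they suggested that $N_*(4)<10$. Later papers such as [CCS, LLW] develop other aspects of the problem. I know of no improvement of these bounds.

For ordinary phase retrieval, Bandeira, Cahill, Mixon and Nelson [BCMN] conjectured that $m(M)=4M-4$. Conca, Edidin, Hering and Vinzant [CEHV] proved that $4M-4$ generic vectors suffice, and that $m(M)=4M-4$ when $M=2^k+1$. To my knowledge, frames with $4M-5$ vectors were known in only two dimensions, both by computer certificates: $M=4$ (Vinzant [V]) and $M=6$ (M. Kim [K], 2026). Huang and J. Kim [HK] proved $m(4)=11$. Smaller counts are known for general Hermitian measurements [HMW, WX], but those are not required to have rank one.

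### New results

**Theorem A.** *Let $M\ge4$.*

1. *If $M$ is even and $M-2$ is not a power of two, then $N_*(M)\le 4M-7$.*
2. *If $M=2^k+2$ with $k\ge2$, then $N_*(M)=4M-6$. Moreover, $N_*(4)=9$ and $N_*(5)=14$.*
3. *$N^*(M)=4M-6$.*
4. *$N_*(M)\ge 4M-7-2\alpha(M-2)$.*

Thus, for even $M\ge6$, the Evans–Lai number can be lowered if and only if $M-2$ is not a power of two. In particular, $N_*(M)<N^*(M)$ for $M=4,8,12,14,16,20,\dots$.

**Theorem B.** *If $M\ge2$ and $M-1$ is not a power of two, then $m(M)\le 4M-5$. Hence, by [CEHV], $m(M)=4M-4$ if and only if $M=2^k+1$ for some $k\geq 0$.*

For odd $M>4$ with $\alpha(M-1)=2$, the lower bound $m(M)\ge4M-5$ is known ([HMW]; [WX, Theorem 5.2]). So Theorem B gives the exact value $m(M)=4M-5$ for all $M=2^a+2^b+1$ with $a>b\ge1$. For example, $m(7)=23$.

The paper does not determine $N_*(M)$ in general. In particular, it does not decide whether $4M-7$ vectors suffice for odd $M\ge7$.

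The upper bounds, in Sections 3 and 4, are elementary and need no computation. The lower bounds are in Section 5.

## 2. Preliminaries

By a *cone* we mean a semialgebraic set $\mathcal F$ of real polynomials of bounded degree on $\mathbb R^e$ that is closed under multiplication by real scalars. A tuple of points of $\mathbb R^e$ *detects* $\mathcal F$ if no nonzero member of $\mathcal F$ vanishes at all of them. In the constructions, "generic" means outside a proper algebraic subset. We use standard facts on semialgebraic dimension [BCR].

**Lemma 1.** *Let $\mathcal F$ be a cone.*

*(a) If $\mathcal F$ is closed, the $N$-tuples that detect $\mathcal F$ form an open set.*

*(b) If $\dim\mathcal F\le D$, then for a generic $N$-tuple, every nonzero $F\in\mathcal F$ vanishes at no more than $D-1$ of its points.*

*Proof.* Let $\mathcal F^1$ be the set of members of norm one, for a fixed Euclidean norm. Part (a) follows from compactness of $\mathcal F^1$.

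For (b), the case $N<D$ is trivial, and by passing to subtuples it suffices to treat $N=D$. We have $\dim\mathcal F^1\le D-1$, and a nonzero polynomial has a zero set of dimension at most $e-1$. Hence
$$\{(F,z_1,\dots,z_D):F\in\mathcal F^1,\ F(z_1)=\dots=F(z_D)=0\}$$
has dimension at most $D-1+D(e-1)<eD$. Its projection to $(\mathbb R^e)^D$ therefore lies in a proper algebraic subset. ∎

Consequently, a tuple that detects a closed cone can be perturbed so that it still detects that cone and also satisfies any finite list of generic conditions.

Let $E$ be a real vector space of dimension $M\ge 4$. We regard signals as elements of $E\otimes_{\mathbb R}\mathbb C$ and frame vectors as elements of $E^*$. Let $\Sigma$ be the set of quadratic forms on $E^*$ of the shape
$$Q(\varphi)=\varphi(a)\varphi(d)-\varphi(b)\varphi(c),\qquad a,b,c,d\in E. \tag{1}$$
Equivalently, $\Sigma$ consists of the forms
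$$\varphi(x_1)^2+\varphi(x_2)^2-\varphi(y_1)^2-\varphi(y_2)^2,\qquad x_1,x_2,y_1,y_2\in E. \tag{2}$$
These are the forms with at most two positive and at most two negative eigenvalues. So $\Sigma$ is a closed cone of dimension $4M-6$.

The next lemma restates [EL, Theorem 2.3(1)].

**Lemma 2.** *A family in $E^*$ is CPR if and only if it detects $\Sigma$.*

*Proof.* For $x=x_1+ix_2$ and $y=y_1+iy_2$, the form (2) equals $|\varphi(x)|^2-|\varphi(y)|^2$. In coordinates, it is the zero form exactly when the $M\times2$ matrices $X=(x_1\ x_2)$ and $Y=(y_1\ y_2)$ satisfy $XX^T=YY^T$. This holds exactly when $X=YO$ for some $O\in O(2)$, that is, when $x=e^{i\theta}y$ or $x=e^{i\theta}\bar y$. ∎

## 3. Three detection problems in the plane

Identify $\mathbb C$ with $\mathbb R^2$ and put
$$\mathcal B_n=\{\operatorname{Im}(p\bar q):p,q\in\mathbb R[z]_{\le n}\},\qquad 
\mathcal H_n=\{\operatorname{Im}(p\bar q):p,q\in\mathbb C[z]_{\le n}\}.$$
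Here $\bar q$ denotes the function $z\mapsto\overline{q(z)}$. A rational function that takes only real values is constant. Hence
$$\operatorname{Im}(p\bar q)\equiv0\iff p,q\text{ are linearly dependent over }\mathbb R. \tag{3}$$

The linear map $p\wedge q\mapsto\operatorname{Im}(p\bar q)$ is injective on $\Lambda^2\mathbb R[z]_{\le n}$. It identifies $\mathcal B_n$ with the cone over the Grassmannian of planes in $\mathbb R^{n+1}$.

Since $4\operatorname{Im}(p\bar q)=|p+iq|^2-|p-iq|^2$, we also have
$$\mathcal H_n=\{|f|^2-|g|^2:f,g\in\mathbb C[z]_{\le n}\}.$$
Taking the coefficients of $z^j\bar z^k$ identifies $\mathcal H_n$ with the Hermitian matrices of size $n+1$ having at most one positive and at most one negative eigenvalue.

Both cones are therefore closed, and
$$\dim\mathcal B_n=2n-1,\qquad \dim\mathcal H_n=4n\qquad(n\ge1).$$
Also $\mathcal H_0=\mathbb R$. We shall detect each cone with one point fewer than its dimension.

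### 3.1 Real polynomials

**Lemma 3.** *Suppose that $0\ne B\in\mathcal B_n$ vanishes at $i,2i,\dots,ni$. Then*
$$B(z)=|g(z)|^2\,\widetilde B(z^2),$$
*where $0\ne\widetilde B\in\mathcal B_k$ for some $k\ge1$, $0\neq g\in\mathbb R[z]$, and $\deg g+2k\le n$.*

*Proof.* Write $B=\operatorname{Im}(p\bar q)$ with $p,q$ real and linearly independent. The polynomial
$$W(z)=p(z)q(-z)-p(-z)q(z)$$
is odd and has degree at most $2n$. For real $y$ it satisfies $W(iy)=2iB(iy)$. It therefore vanishes at the $2n+1$ points $0,\pm i,\dots,\pm ni$, so $W=0$.

Thus $p/q$ is a nonconstant even real rational function. Write $p/q=P(z^2)/R(z^2)$ with $P,R$ real and coprime. The polynomials $P(z^2)$ and $R(z^2)$ are also coprime, so $p=gP(z^2)$ and $q=gR(z^2)$ for some real polynomial $g$. Take $k=\max(\deg P,\deg R)$ and $\widetilde B=\operatorname{Im}(P\bar R)$. ∎

The next proposition is the source of the saving. It was suggested by the real Schubert problems without real solutions of Eremenko and Gabrielov [EG].

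**Proposition 4.** *If $n\geq 1$ is not a power of two, some tuple of $2n-2$ points detects $\mathcal B_n$.*

*Proof.* We use strong induction on $n$. Note that $n\ge3$. Choose distinct nonreal points $u_1,\dots,u_{n-2}$ with the following properties.

- (i) For $1\le k\le n/2$, every nonzero member of $\mathcal B_k$ vanishes at no more than $2k-2$ of them.
- (ii) If $n$ is even, they detect $\mathcal B_{n/2}$.

Condition (i) is generic by Lemma 1(b). If $n$ is even, then $n/2$ is not a power of two and $2(n/2)-2=n-2$. So (ii) holds on a nonempty open set, by the induction hypothesis and Lemma 1(a). The choice is therefore possible.

Let $\zeta_j$ be the square root of $u_j$ in the open upper half-plane. We claim that
$$i,\,2i,\,\dots,\,ni,\ \zeta_1,\dots,\zeta_{n-2}$$
detects $\mathcal B_n$.

Suppose that $0\ne B\in\mathcal B_n$ vanishes at these points, and factor it as in Lemma 3. Because $g$ is real, it has at most $\lfloor(\deg g)/2\rfloor\le\lfloor n/2\rfloor-k$ zeros in the open upper half-plane. By (i), $\widetilde B(z^2)$ vanishes at no more than $2k-2$ of the $\zeta_j$. Hence
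$$n-2\le\bigl(\lfloor n/2\rfloor-k\bigr)+(2k-2),$$
which says that $k\ge\lceil n/2\rceil$.

Since $\deg g+2k\le n$, it follows that $n$ is even, $k=n/2$, and $g$ is constant. Then $\widetilde B$ vanishes at every $u_j$, contradicting (ii). ∎

### 3.2 Complex polynomials

Sampling the modulus of a polynomial along a line or circle is an idea used by Bodmann and Hammen [BH]. The reduction to real polynomials by $2n+1$ real sample points also appears, for $n=5$, in [K].

**Proposition 5.** *If $n\geq 1$ is not a power of two, some tuple of $4n-1$ points detects $\mathcal H_n$.*

*Proof.* By Proposition 4 and Lemma 1, there are distinct points $w_1,\dots,w_{2n-2}$ such that

- they detect $\mathcal B_n$, and
- for $1\le k<n$, every nonzero member of $\mathcal B_k$ vanishes at no more than $2k-2$ of them.

Add any $2n+1$ distinct real points.

Suppose that $0\ne H=\operatorname{Im}(p\bar q)\in\mathcal H_n$ vanishes at all $4n-1$ points. The restriction of $H$ to $\mathbb R$ is a polynomial of degree at most $2n$, so it is zero. Thus $p/q$ is real on the real axis away from its poles, and $p/q=P/R$ with $P,R$ real and coprime.

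Write $p=hP$ and $q=hR$ with $h\in\mathbb C[z]$, and let $k=\max(\deg P,\deg R)$. Then
$$H=|h|^2B,\qquad 0\ne B=\operatorname{Im}(P\bar R)\in\mathcal B_k,\qquad k\geq 1,\qquad\deg h\le n-k.$$

If $k=n$, then $h$ is constant and $B$ vanishes at every $w_j$, which is impossible. If $k<n$, then $H$ vanishes at no more than $(n-k)+(2k-2)<2n-2$ of the $w_j$. This is again a contradiction. ∎

**Proof of Theorem B.** Let $n=M-1$ and identify $\mathbb C^M$ with $\mathbb C[z]_{\le n}$. Evaluation at the points of Proposition 5 gives $4n-1=4M-5$ complex linear functionals. If $|f|=|g|$ at these points, then $|f|^2-|g|^2\in\mathcal H_n$ vanishes identically. Hence $f=e^{i\theta}g$. ∎

### 3.3 Products

Put
$$\mathcal P_n=\bigcup_{k=0}^n\{H_1H_2:\ H_1\in\mathcal H_k,\ H_2\in\mathcal H_{n-k}\}.$$

**Proposition 6.** *If $n\geq 1$ is not a power of two, some tuple of $4n-1$ distinct points detects $\mathcal P_n$.*

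*Proof.* The pieces with $k=0$ and $k=n$ both equal $\mathcal H_n$. By Proposition 5 and Lemma 1(a), a nonempty open set of $(4n-1)$-tuples detects them.

For $0<k<n$, we may normalize $H_1$ to have norm one. So the $k$-th piece is a cone of dimension at most
$$(4k-1)+4(n-k)=4n-1.$$
By Lemma 1(b), a generic $(4n-1)$-tuple detects it. A generic tuple in the open set therefore detects all the pieces. ∎

## 4. The frame with $4M-7$ vectors

**Proof of Theorem A(1).** Write $M=2n+2$, so that $n$ is not a power of two. Let
$$E=\mathbb C[z]_{\le n},$$
regarded as a *real* vector space of dimension $M$. Its complex structure is an auxiliary device, unrelated to that of the signal space $E\otimes_{\mathbb R}\mathbb C$.

For $z,\lambda\in\mathbb C$, define $\varphi_{z,\lambda}\in E^*$ by $\varphi_{z,\lambda}(f)=\operatorname{Re}(\lambda f(z))$. Take $z_1,\dots,z_{4n-1}$ from Proposition 6. Our family is
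$$\varphi_{z_j,1}\quad(1\le j\le 4n-1),\qquad\qquad \varphi_{z_j,i},\ \ \varphi_{z_j,1+i}\quad(1\le j\le 2n+1). \tag{4}$$
It has $(4n-1)+2(2n+1)=4M-7$ members.

Let $Q$ be a form (1) that vanishes on (4). By Lemma 2, we must show that $Q=0$. Now $a,b,c,d$ are polynomials, and we may assume that they are not all zero. Put
$$S=ad-bc\in\mathbb C[z]_{\le2n},\qquad T=\operatorname{Re}(a\bar d-b\bar c).$$
The identity $2\operatorname{Re}u\operatorname{Re}v=\operatorname{Re}(uv)+\operatorname{Re}(u\bar v)$ gives
$$2Q(\varphi_{z,\lambda})=\operatorname{Re}\bigl(\lambda^2S(z)\bigr)+|\lambda|^2\,T(z).$$

*Step 1: $S=0$.* For $j\le2n+1$, the values $\lambda=1,i,1+i$ give
$$\operatorname{Re}S(z_j)+T(z_j)=0,\qquad-\operatorname{Re}S(z_j)+T(z_j)=0,\qquad-\operatorname{Im}S(z_j)+T(z_j)=0.$$
So $S$ has $2n+1$ distinct zeros, and $S=0$. The functionals with $\lambda=1$ now give $T(z_j)=0$ for all $j\le4n-1$.

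*Step 2: $T=0$.* Since $ad=bc$, there are polynomials $p,q,r,s$ with
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}pr&ps\\qr&qs\end{pmatrix}.$$
Indeed, let $(r,s)$ be a nonzero row divided by the gcd of its entries. Each row is a multiple of $(r,s)$ by a rational function, and that function is a polynomial because $r,s$ are coprime.

Let $k=\max(\deg p,\deg q)$. Then $0\le k\le n$ and $\deg r,\deg s\le n-k$. Moreover,
$$T=\operatorname{Re}\bigl(p\bar q\,(r\bar s-s\bar r)\bigr)=-2\operatorname{Im}(p\bar q)\operatorname{Im}(r\bar s).$$
Thus $T\in\mathcal P_n$. Since the $z_j$ detect $\mathcal P_n$, we get $T=0$.

*Step 3: $Q=0$.* One of the real polynomials $\operatorname{Im}(p\bar q)$ and $\operatorname{Im}(r\bar s)$ is zero. Interchanging $b$ and $c$ leaves $Q$ unchanged and interchanges the two pairs, so we may assume it is the first.

By (3), $(p,q)=(\sigma h,\tau h)$ for a polynomial $h$ and *real* numbers $\sigma,\tau$. Hence, for every $\varphi\in E^*$,
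$$Q(\varphi)=\sigma\tau\,\varphi(hr)\varphi(hs)-\sigma\tau\,\varphi(hs)\varphi(hr)=0.\qquad∎$$

By Lemmas 1(a) and 2, the CPR families of size $4M-7$ form a nonempty open set in these dimensions. In particular, some of them have integer entries.

## 5. Lower bounds

From now on $E=\mathbb R^M$. For a family of $N$ vectors, let $K$ be the space of quadratic forms vanishing on it. Then $\dim K\ge\binom{M+1}2-N$, and the family is CPR exactly when $K\cap\Sigma=\{0\}$.

### 5.1 The generic number: Theorem A(3)

The bound $N^*(M)\le4M-6$ is the theorem of [EL]. It also follows from Lemmas 1 and 2.

For the converse we find a nonempty open set of non-CPR families of size $4M-7$. Deleting vectors then gives such a set for every smaller size. Li [L] uses the implicit function theorem in a similar way for ordinary phase retrieval.

The forms of signature exactly $(2,2)$ make up a manifold $\Sigma^\circ\subset\Sigma$ of dimension $4M-6$. Fix $Q_0\in\Sigma^\circ$. Let $V$ be the tangent space at $Q_0$; it contains $Q_0$.

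The form $Q_0$ is irreducible and changes sign, so it generates the ideal of its real zero set $Z$ [BCR, Theorem 4.5.1]. Hence the evaluations at points of $Z$ span the annihilator of $Q_0$ in $V^*$, which has dimension $4M-7$. Choose $\varphi_1,\dots,\varphi_{4M-7}\in Z$ whose evaluations are independent on $V$. The map
$$\Sigma^\circ\to\mathbb R^{4M-7},\qquad Q\mapsto(Q(\varphi_j))_j,$$
vanishes at $Q_0$ and is a submersion there. By the implicit function theorem, every sufficiently close family is also annihilated by some $Q\in\Sigma^\circ$. None of these families is CPR. ∎

### 5.2 Dimensions four and five

Let $M\in\{4,5\}$ and suppose $K\cap\Sigma=\{0\}$. Each nonzero $Q\in K$ has at least three positive eigenvalues or at least three negative eigenvalues, but not both. These two conditions are open and are exchanged by $Q\mapsto-Q$. If $\dim K\ge2$, they would disconnect the connected set $K\setminus\{0\}$.

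So $\dim K\le1$, which gives $N_*(4)\ge9$ and $N_*(5)\ge14$. The second bound equals the upper bound $4\cdot 5-6$.

For $M=4$, take the nine vectors
$$e_4\pm e_i\quad(1\le i\le3),\qquad \sqrt2\,e_4+e_i+e_j\quad(1\le i<j\le3).$$
Let the symmetric matrix $(q_{ij})$ represent a member of $K$. The first six vectors give $q_{i4}=0$ and $q_{ii}=-q_{44}$ for $i\leq 3$. The last three then give $q_{ij}=0$ for $i<j\leq 3$. So $K$ is spanned by $\operatorname{diag}(1,1,1,-1)$, which is not in $\Sigma$. Hence $N_*(4)=9$.

### 5.3 Dimensions $2^k+2$

We adapt the degree-parity argument of [CEHV]. An extra step is needed, because a real form of rank four need not lie in $\Sigma$.

Let $M\ge5$. The projective variety $X_M$ of complex symmetric $M\times M$ matrices of rank at most four has codimension $\kappa=\binom{M-3}2$. By Harris and Tu [HT], its degree is
$$\delta_M=\prod_{j=0}^{M-5}\binom{M+j}{M-4-j}\Big/\binom{2j+1}{j}.$$

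**Lemma 7.** *If $M\geq 5$ and $N_*(M)\le4M-7$, then $\delta_M$ is even.*

*Proof.* A CPR family of at most $4M-7$ vectors has $\dim K\ge\kappa+1$. Consider linear maps $L$ from $\mathbb R^{\kappa+2}$ to the real quadratic forms such that $L(S^\kappa)\cap\Sigma=\emptyset$. Here $S^\kappa\subset\mathbb R^{\kappa+1}$ is the equator of the unit sphere $S^{\kappa+1}$. Such maps form a nonempty open set.

By Bertini's theorem and parametric transversality, almost every $L$ also has the following properties.

- The projective space $\Pi=\mathbb P(L(\mathbb R^{\kappa+1})\otimes\mathbb C)$ meets $X_M$ in exactly $\delta_M$ distinct points.
- The restrictions of $L$ to $S^{\kappa+1}$ and to $S^\kappa$ are transverse to every manifold of forms of fixed signature.

Fix such an $L$ in the open set. The forms of rank at most three have codimension $\binom{M-2}2\ge\kappa+2$, so $L(S^{\kappa+1})$ avoids them.

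Let $Y$ be the set of forms of signature $(3,1)$ or $(4,0)$. It is a submanifold of codimension $\kappa$, and it is closed in the set of forms of rank at least four. Its preimage in a closed hemisphere is therefore a compact one-manifold with boundary $S^\kappa\cap L^{-1}(Y)$. This boundary has an even number of points.

A real point of $\Pi\cap X_M$ corresponds to a pair $\pm v\in S^\kappa$. The form $L(v)$ has rank four and does not have signature $(2,2)$. So exactly one of $L(v)$ and $L(-v)$ lies in $Y$. Thus $\Pi\cap X_M$ has an even number of real points. Its nonreal points come in conjugate pairs, so $\delta_M$ is even. ∎

The product formula gives $\delta_5=5$ and
$$\frac{\delta_{M+1}}{\delta_M}=\frac{(2M-4)!}{M!\,(M-3)!}\cdot\frac{2M-3}{\binom{2M-7}{M-4}}=\frac{4(2M-3)(2M-5)}{M(M-1)}.$$
The Catalan numbers satisfy $C_{j+1}/C_j=2(2j+1)/(j+2)$. By induction,
$$\delta_M=\tfrac12\,C_{M-3}\,C_{M-2}.$$
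The $2$-adic valuation of $C_j$ is $\alpha(j+1)-1$. So the valuation of $\delta_M$ is $\alpha(M-2)+\alpha(M-1)-3$.

This is zero when $M=2^k+2$ with $k\geq 2$, and Lemma 7 gives $N_*(M)=4M-6$. Together with §5.2, this proves Theorem A(2). ∎

### 5.4 All dimensions: Theorem A(4)

We use the integrality method of Atiyah and Hirzebruch [AH], which also underlies the lower bounds of [HMW]. We need two standard facts.

- For every topological complex vector bundle $\xi$ on a compact complex manifold $X$, the number $\int_X\operatorname{ch}(\xi)\operatorname{td}(X)$ is an integer.
- Let $\nu$ be an oriented real bundle of rank $2r+1$ with total Pontryagin class $\prod_{j=1}^r(1+y_j^2)$, and let $\gamma$ be an integral lift of $w_2(\nu)$. Then $\nu$ has a complex spinor bundle with Chern character $e^{\gamma/2}\prod_{j=1}^r2\cosh(y_j/2)$.

Let $\varphi_1,\dots,\varphi_N$ be CPR. Let $X\subset\mathbb{CP}^{M-1}$ be the smooth quadric $\sum z_j^2=0$, let $\mathcal O(1)$ be its hyperplane bundle, and put $x=c_1(\mathcal O(1))$.

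The fibre of $\mathcal O(1)^{\oplus M}$ at a line $\ell\in X$ is $\operatorname{Hom}_{\mathbb C}(\ell,\mathbb C^M)$. Given $\psi$ in this fibre, choose a unit vector $z\in\ell$, put $w=\psi(z)$, and send $\psi$ to
$$\Bigl(\bigl(\operatorname{Re}(\varphi_j(z)\overline{\varphi_j(w)})\bigr)_{j\le N},\ \operatorname{Im}(z^*w)\Bigr)\in\mathbb R^{N+1}.$$
This does not depend on the choice of $z$, so it defines a map of real vector bundles.

The map is injective on each fibre. To see this, write $z=a+ib$ and $w=c+id$ with $a,b,c,d$ real. The vectors $a,b$ are independent because $\sum z_j^2=0$. Suppose the image of $\psi$ is zero. The form $\varphi(a)\varphi(c)+\varphi(b)\varphi(d)$ lies in $\Sigma$ and vanishes at every $\varphi_j$, so it is zero. Unique factorization gives $(c,d)=t(-b,a)$ for some real $t$, that is, $w=itz$. The last coordinate then gives $t=0$.

Put $s=\lceil N/2\rceil$. We obtain
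$$\mathcal O(1)^{\oplus M}\oplus\nu\cong X\times\mathbb R^{2s+1}.$$
Here $\nu$ is oriented of rank $2(s-M)+1$. Its rational Pontryagin class is $(1+x^2)^{-M}$, and $w_2(\nu)\equiv Mx \pmod 2$. Its spinor bundle $\mathbb S$ for $\gamma=Mx$ has
$$\operatorname{ch}\mathbb S=2^{s-M}e^{Mx/2}\cosh(x/2)^{-M}=2^s(1+e^{-x})^{-M}.$$
Also
$$\operatorname{td}(X)=\Bigl(\frac{x}{1-e^{-x}}\Bigr)^M\frac{1-e^{-2x}}{2x},\qquad\int_Xx^{M-2}=2.$$
With the substitution $u=1-e^{-x}$, we find
$$
\begin{aligned}
\int_X\operatorname{ch}\bigl(\mathbb S\otimes\mathcal O(-1)\bigr)\operatorname{td}(X)
&=2^s\operatorname*{Res}_{x=0}\frac{e^{-x}\,dx}{(1-e^{-2x})^{M-1}}\\
&=2^s\operatorname*{Res}_{u=0}\frac{du}{u^{M-1}(2-u)^{M-1}}
=2^{\,s-2M+3}\binom{2M-4}{M-2}.
\end{aligned}
$$
This is an integer, and the binomial coefficient has $2$-adic valuation $\alpha(M-2)$. Hence $s\ge2M-3-\alpha(M-2)$, and
$$N\ge2s-1\ge4M-7-2\alpha(M-2).\qquad∎$$
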